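\documentclass[11pt]{article}

\usepackage[a4paper,left=2cm,right=2cm,top=1.5cm,bottom=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\drm}{\mathrm d}
\newcommand{\CH}{\mathcal H}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\PI}{\mathsf{\Pi}}
\newcommand{\Vol}{\textup{Vol}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sffamily Theorem}[section]
\newtheorem{proposition}[theorem]{\sffamily Proposition}
\newtheorem{lemma}[theorem]{\sffamily Lemma}
\newtheorem{corollary}[theorem]{\sffamily Corollary}
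\newtheorem*{theorem*}{\sffamily Theorem}
\newtheorem*{definition*}{\sffamily Definition}
\newtheorem*{corollary*}{\sffamily Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{\sffamily Remark}

\title{\bfseries Sharp eigenvalue bounds and Weyl remainder for the Anderson Hamiltonian on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the $n$-th eigenvalue of the Anderson Hamiltonian $H$ on a compact surface is almost surely within $O(n^{1/4})$ of the $n$-th eigenvalue of the Laplacian. The exponent and the asymptotic constant are attained on the round sphere, where each eigenvalue splits according to the semicircle law. It follows that $H$ satisfies the Weyl law with the sharp remainder $O(\sqrt\lambda)$, and the two-term Weyl law under the usual non-periodicity condition.
\end{abstract}

\medskip

{\footnotesize\textbf{MSC 2020 --} 35J10; 35P20; 60H25; 58J50; 60B20}

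\tableofcontents

\section*{Introduction}

Let $M$ be a compact Riemannian surface and $L=-\Delta$ its Laplacian, with Dirichlet conditions if there is a boundary. The Anderson Hamiltonian is the random Schrödinger operator
$$
H=L+\xi
$$
whose potential $\xi$ is a Gaussian white noise. The noise has Hölder regularity just below $-1$, so this sum has no classical meaning, and $H$ is defined as the limit of operators $H_\eps=L+\xi_\eps-c_\eps$ with a smoothed noise and a diverging counterterm. The first construction is due to Allez and Chouk \cite{AC}, on the torus. It was followed by those of Labbé \cite{Labbe} and of Gubinelli, Ugurcan and Zachhuber \cite{GUZ}, which include the three-dimensional flat case. Mouzard treated general compact surfaces in \cite{Mouzard}.

\medskip

This work is about the large eigenvalues. Let $(\lambda_n)_{n\ge1}$ and $(\lambda_n(H))_{n\ge1}$ be the nondecreasing sequences of eigenvalues of $L$ and $H$, and let $N_L(\lambda)$ and $N_H(\lambda)$ count those not exceeding $\lambda$. The main theorem of \cite{Mouzard} gives, for each $\delta\in(0,1)$, a random constant $m_\delta$ such that
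\begin{equation}\label{Old}
(1-\delta)\lambda_n-m_\delta\le\lambda_n(H)\le(1+\delta)\lambda_n+m_\delta,
\end{equation}
hence the Weyl law $N_H(\lambda)\sim\frac{\Vol(M)}{4\pi}\lambda$. The lower bound is stated there with $1$ in place of $1-\delta$. We shall see that this stronger form fails on the sphere, see the remark at the end of Section \ref{SecSphere}.

\medskip

Bailleul, Dang and Mouzard recovered the Weyl law from heat kernel asymptotics in \cite{BDM}, and Matsuda and van Zuijlen proved it for a large class of singular potentials on Euclidean domains in \cite{MvZ}. The finest results we know concern the heat trace. On planar domains, Gaudreau Lamarre and Pan \cite{GLP} expanded it up to the order $\log t$ and deduced that the spectrum determines the length of the boundary. See also Djellouli and Gaudreau Lamarre \cite{DGL} for its covariance in a confining potential. The heat trace averages the spectrum over windows of length comparable to $\lambda$, whereas the classical remainder $O(\sqrt\lambda)$ is a statement on windows of length $\sqrt\lambda$. Weyl remainders for singular deterministic potentials were studied by Huang and Sogge \cite{HS} and by Frank and Sabin \cite{FS}, but their potentials are functions. For white noise, high energy expansions of individual eigenvalues are available on an interval, see Dong, Jian and Yuan \cite{DJY}. In two dimensions, we are not aware of a proof of the remainder $O(\sqrt\lambda)$, or of the bound $\lambda_n(H)-\lambda_n=O(\sqrt n)$, on any surface.

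\bigskip

{\noindent\large\textbf{Main results}}

\medskip

We take $\xi_\eps=e^{-\eps L}\xi$ and any counterterm which is admissible in the sense of Section \ref{SecRenorm}. This covers the renormalisation function of \cite{Mouzard} as well as the constant $c_\eps=\frac{1}{4\pi}\log\eps$. Given an orthonormal basis $(e_n)_{n\ge1}$ of eigenfunctions of $L$, set
$$
\Theta(M):=\inf_{\tau>0}\ \limsup_{E\to\infty}\ \frac{1}{\sqrt E}\ \sup_{x\in M}\sum_{|\lambda_j-E|\le\tau\sqrt E}e_j(x)^2.
$$
This number is always finite. The following statement gathers Theorems \ref{ThmTail} and \ref{ThmLimsup}.

\begin{theorem*}
There is a random variable $m(\xi)$ with a finite exponential moment such that
$$
|\lambda_n(H)-\lambda_n|\le m(\xi)\,n^{\frac14}
$$
for all $n\ge1$, and almost surely
$$
\limsup_{n\to\infty}\ \lambda_n^{-\frac14}\,|\lambda_n(H)-\lambda_n|\le2\sqrt{\Theta(M)}.
$$
Moreover, there are constants $C,c>0$ such that for all $n\ge1$ and $\eta\ge Cn^{\frac14}$,
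$$
\IP\big(|\lambda_n(H)-\lambda_n|>\eta\big)\le C\exp\Big(-c\min\big(\eta,n^{-\frac13}\eta^2\big)\Big).
$$
\end{theorem*}

The tail bounds of \cite{Mouzard} are stretched exponentials with powers $\frac15$ and $\frac1{12}$. The power $1$ above is the one found by Labbé \cite{Labbe} for the left tail of a fixed eigenvalue on a square. For a generic metric on a closed surface one has $\Theta(M)=0$, so the displacement is $o(n^{1/4})$. On the square torus it is $O(n^\kappa)$ for every $\kappa>0$, see Corollary \ref{CorExamples}. The consequences for the counting function are given in Corollary \ref{CorWeyl} and include the following.

\begin{corollary*}
Almost surely,
$$
N_H(\lambda)=\frac{\Vol(M)}{4\pi}\lambda+O(\sqrt\lambda).
$$
If the periodic trajectories of the geodesic or billiard flow form a set of measure zero, then almost surely
$$
N_H(\lambda)=\frac{\Vol(M)}{4\pi}\lambda-\frac{\textup{Length}(\partial M)}{4\pi}\sqrt\lambda+o(\sqrt\lambda).
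$$
\end{corollary*}

Theorem \ref{ThmSphere} shows that the exponent $\frac14$, the constant $2$ and the remainder $O(\sqrt\lambda)$ cannot be improved in general.

\begin{theorem*}
Let $M$ be the unit sphere. Almost surely, the empirical distribution of the $2k+1$ numbers
$$
\sqrt{\frac{4\pi}{2k+1}}\ \big(\lambda_n(H)-k(k+1)\big),\qquad k^2<n\le(k+1)^2,
$$
converges to the semicircle law on $[-2,2]$ as $k$ goes to infinity. The upper and lower limits of $\lambda_n^{-1/4}(\lambda_n(H)-\lambda_n)$ are $\pm2\sqrt{\Theta(M)}=\pm\sqrt{2/\pi}$.
\end{theorem*}

This differs from the case of a smooth potential, studied by Weinstein \cite{Weinstein}, where the clusters have bounded width and are distributed as the averages of the potential over great circles.

\bigskip

{\noindent\large\textbf{Organisation of the paper}}

\medskip

Section 1 contains estimates on the spectral windows of $L$ and a bound on the norm of finite-dimensional compressions of the noise. Section 2 applies them to $H$, first on a general surface and then on the sphere. Appendix \ref{Appendix} checks that the usual counterterms are admissible.

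\medskip

The starting point is that the min-max principle gives $|\lambda_n(L+V)-\lambda_n|\le\eta$ as soon as $\pm V\le\max(|L-\lambda_n|,\eta)$ as quadratic forms. For $V=\xi_\eps-c_\eps$, this asks for the norm of a Gaussian matrix, which is much smaller than the regularity of the noise suggests. Such cancellations for random potentials were exploited by Bourgain \cite{Bourgain}. Black, Drogin and Hernández \cite{BDH1,BDH2} obtained them on the lattice from the noncommutative Khintchine inequality, and Cuenin, Merz and Stefanescu \cite{CMS} proved randomised spectral cluster bounds for Anderson-type potentials on compact manifolds. The Khintchine inequality loses a logarithm. The inequality of Bandeira, Boedihardjo and van Handel \cite{BBvH} can avoid this loss, but it requires a small covariance, which fails here because of the slowly varying modes of the noise. We remove these modes and control them with $L^4$ bounds on spectral clusters. The result depends on $\eps$ only through $|\log\eps|$, so $\eps$ can be a large negative power of $\lambda_n$ and a rough comparison of $H$ with $H_\eps$ is enough. For this we use the exponential transform of Hairer and Labbé \cite{HL}, applied to quadratic forms as in \cite{MvZ,MO}, one dyadic scale at a time.

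\section{Spectral clusters and Gaussian matrices}

We first fix the setting and recall the spectral cluster estimates. We then deduce bounds for a weight adapted to a given energy, and prove the matrix inequality in which these bounds will be used.

\subsection{Geometric framework}

The surface $M$ is smooth, compact and connected, and its boundary is smooth or empty. Functions are real-valued, except when we take resolvents at non-real points. We write $\|\cdot\|_p$ for the norm of $L^p(M)$ and $\|\cdot\|_{2\to p}$ for the norm of an operator from a Hilbert space to $L^p(M)$. Unless otherwise stated, the constants $C,c>0$ and those implicit in $\lesssim$ depend only on $M$ and, from Section 2 on, on the counterterm.

\medskip

Let $\CH^r$ be the Sobolev scale with norms $\|(1+L)^{r/2}u\|_2$. Thus $\CH^1$ is the form domain of $L$ and $\CH^2$ its domain, which is an algebra in two dimensions. Multiplication by a bounded function $Z$ therefore has norm $\lesssim\|Z\|_{\CH^{-2}}$ from $\CH^2$ to $\CH^{-2}$. It has norm $\|Z\|_\infty$ on $L^2$, and interpolation gives
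\begin{equation}\label{Interp}
\Big|\int_MZv^2\Big|\lesssim\|Z\|_\infty^{\frac12}\|Z\|_{\CH^{-2}}^{\frac12}\|v\|_{\CH^1}^2.
\end{equation}
Let $D$ be a differential operator of order $m$ with smooth coefficients. Agmon's inequality and elliptic regularity give $\|Du\|_\infty\lesssim\|u\|_{\CH^{2N}}^{\theta}\|u\|_2^{1-\theta}$ with $\theta=\frac{m+1}{2N}<1$. Hence for $\gamma\ge0$ and $0<t\le3$,
\begin{equation}\label{Smoothing}
\|DL^\gamma e^{-tL}\|_{2\to\infty}\lesssim_{D,\gamma}t^{-\gamma-\frac{m+1}{2}}.
\end{equation}
In particular, the diagonal $p_t(x):=\sum_je^{-t\lambda_j}e_j(x)^2$ of the heat kernel satisfies $p_t\lesssim t^{-1}$. We also use freely that $1+\lambda_n$ is comparable to $n$.

\medskip

The white noise is $\xi=\sum_j\gamma_je_j$ with independent standard Gaussian variables $\gamma_j$. For $\eps\in(0,\frac12]$, we set
$$
\xi_\eps:=e^{-\eps L}\xi,\qquad Y_\eps:=-\int_{\eps/2}^\eps\xi_t\,\drm t,\qquad\ell:=|\log\eps|.
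$$
These fields are smooth up to the boundary and vanish on it, and $\Delta Y_\eps=\xi_{\eps/2}-\xi_\eps$.

\begin{lemma}\label{LemSup}
For $r\ge C\sqrt\ell$, we have
$$
\IP\Big(\eps^{\frac12}\|\xi_\eps\|_\infty+\eps^{-\frac12}\|Y_\eps\|_\infty+\|\nabla Y_\eps\|_\infty>r\Big)\le Ce^{-cr^2}.
$$
\end{lemma}

\begin{proof}
Fix finitely many smooth vector fields $V_i$ spanning every tangent space. By \eqref{Smoothing}, each of the centred Gaussian fields $\eps^{1/2}\xi_\eps$, $\eps^{-1/2}Y_\eps$ and $V_iY_\eps$ has variance $O(1)$, and its increment between $x$ and $y$ has variance $O(\eps^{-1}d(x,y)^2)$. Dudley's bound shows that its expected supremum is $O(\sqrt\ell)$, and Gaussian concentration gives the tail.
\end{proof}

\subsection{Spectral windows}

We use the following two estimates, valid for all $\mu\ge0$:
\begin{equation}\label{Cluster}
\big\|\mathbf 1_{[\mu,\mu+1]}(\sqrt L)\big\|_{2\to\infty}\lesssim(1+\mu)^{\frac12},\qquad\big\|\mathbf 1_{[\mu,\mu+1]}(\sqrt L)\big\|_{2\to4}\lesssim(1+\mu)^{\frac16}.
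\end{equation}
On closed surfaces they are due to Hörmander \cite{Hormander} and Sogge \cite{Sogge}, with the better exponent $\frac18$ in the second one. For surfaces with boundary, they are the cases $q=\infty$ and $q=4$ of the main theorem of Smith and Sogge \cite{SS}. What matters below is that $\frac16$ is smaller than the exponent $\frac14$ given by Hölder's inequality. For $E\ge0$ and $w\ge1$, define
$$
\chi_{E,w}:=\mathbf 1_{[E-w,E+w]}(L),\qquad\rho(E,w):=\|\chi_{E,w}\|_{2\to\infty}^2=\sup_{x\in M}\sum_{|\lambda_j-E|\le w}e_j(x)^2.
$$

\begin{lemma}\label{LemWindow}
We have $\rho(E,w)\lesssim w+\sqrt E$ and $\|\chi_{E,w}\|_{2\to4}^2\lesssim w^{\frac12}+E^{\frac16}$. In particular, $\Theta(M)$ is finite.
\end{lemma}

\begin{proof}
The frequencies $\sqrt{\lambda_j}$ of the window are at most $\sqrt{E+w}$ and lie in an interval of length at most $2w/\sqrt{E+w}$. Covering it by unit intervals, we get from \eqref{Cluster}
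$$
\rho(E,w)\lesssim\Big(1+\frac{w}{\sqrt{E+w}}\Big)\sqrt{E+w}\lesssim w+\sqrt E.
$$
If $w\le\sqrt E$, two unit intervals suffice and $\|\chi_{E,w}\|_{2\to4}^2\lesssim E^{1/6}$. Otherwise, Hölder's inequality gives $\|\chi_{E,w}\|_{2\to4}^2\le\rho(E,w)^{1/2}\lesssim w^{1/2}$.
\end{proof}

The weight associated with an energy $E\ge0$ and a precision $\eta\ge1$ is
$$
B_{E,\eta}:=\max\big(|L-E|,\eta\big)^{-\frac12}.
$$
It is an isomorphism from $L^2$ to $\CH^1$. From now on $\eps$ is small enough that $\lambda_1\le\eps^{-4}$. Let $A_{E,\eta,\eps}$ be the restriction of $B_{E,\eta}$ to the span of the $e_j$ with $\lambda_j\le\eps^{-4}$, and set
\begin{equation}\label{Parameters}
\sigma^2:=\frac1\eta\|A_{E,\eta,\eps}\|_{2\to\infty}^2=\frac1\eta\sup_{x\in M}\sum_{\lambda_j\le\eps^{-4}}\frac{e_j(x)^2}{\max(|\lambda_j-E|,\eta)},\qquad s:=\|A_{E,\eta,\eps}\|_{2\to4}^2.
\end{equation}

\begin{lemma}\label{LemParameters}
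Assume $E\le\eps^{-1}$. Then $s\le\sigma$ and, for any $w\ge1$,
$$
\sigma^2\le\frac{\rho(E,w)}{\eta^2}+\frac C\eta\Big(\frac{\sqrt E}{w}+\ell\Big),\qquad s\lesssim\eta^{-\frac12}+\frac{E^{\frac16}}{\eta}.
$$
In particular, $\sigma^2\lesssim\eta^{-2}\sqrt E+\eta^{-1}\ell$.
\end{lemma}

\begin{proof}
Since $\|B_{E,\eta}\|_{2\to2}\le\eta^{-1/2}$, Hölder's inequality gives $s\le\sigma$. In the sum in \eqref{Parameters}, the terms with $|\lambda_j-E|\le w$ contribute at most $\rho(E,w)/\eta$. For $i\ge0$, those with $2^iw<|\lambda_j-E|\le2^{i+1}w$ contribute at most
$$
\frac{\rho(E,2^{i+1}w)}{2^iw}\lesssim1+\frac{\sqrt E}{2^iw},
$$
and only $O(\ell)$ values of $i$ occur. This proves the first bound on $\sigma$, and the last one is the case $w=\eta$. The same decomposition gives
$$
\sqrt s\lesssim\sum_{i\ge0}(2^i\eta)^{-\frac12}\|\chi_{E,2^i\eta}\|_{2\to4}\lesssim\sum_{i\ge0}(2^i\eta)^{-\frac12}\big((2^i\eta)^{\frac14}+E^{\frac1{12}}\big)\lesssim\eta^{-\frac14}+\eta^{-\frac12}E^{\frac1{12}}.
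$$
\end{proof}

\subsection{Compressions of the white noise}\label{SecMatrix}

Let $X$ be a real symmetric $N\times N$ matrix with centred jointly Gaussian entries. Set $\sigma(X)^2:=\|\IE[X^2]\|$, and let $v(X)^2$ be the operator norm of the $N^2\times N^2$ covariance matrix of the entries. With a universal constant $C$, one has
\begin{align}
\IE\|X\|&\le C\sigma(X)(\log2N)^{\frac12},\label{NCK}\\
\IE\|X\|&\le2\sigma(X)+Cv(X)^{\frac12}\sigma(X)^{\frac12}(\log2N)^{\frac34}.\label{Free}
\end{align}
The first bound is the noncommutative Khintchine inequality of Lust-Piquard and Pisier, see \cite[(1.2)]{BBvH}. The second is \cite[Theorem 1.2 and Lemma 2.5]{BBvH}.

\medskip

Let $\CE$ be a Euclidean space of dimension $N$ and $A:\CE\to C(M)$ a linear map. Define $a_x\in\CE$ by $(Au)(x)=\langle a_x,u\rangle$, so that $\sup_x|a_x|=\|A\|_{2\to\infty}$. The compression of $f\in L^2$ is the symmetric operator on $\CE$ given by
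$$
\CK(f):=A^*fA=\int_Mf(x)\,a_x\otimes a_x\,\drm x.
$$
Since $\langle u,\CK(f)u'\rangle=\int f\cdot Au\cdot Au'$, we have
\begin{equation}\label{Lipschitz}
\|\CK(f)\|\le\|A\|_{2\to4}^2\|f\|_2.
\end{equation}
For a bounded operator $T$ on $L^2$, we set $\CK(T\xi):=\sum_j\gamma_j\CK(Te_j)$. As $\CK T$ has finite rank, this Gaussian matrix only depends on a finite-dimensional projection of the noise.

\medskip

One cannot expect $v$ to be small compared to $\sigma$ for such a matrix. If $A$ is the inclusion of an eigenspace of the sphere, the constant mode of $\xi$ alone makes both of order $\sqrt N$. The next proposition shows that a gain in the $L^4$ norm is nevertheless enough to remove the logarithm from the leading term.

\begin{proposition}\label{PropMatrix}
Let $\|T\|\le1$, and let $\sigma,s>0$ satisfy $\|A\|_{2\to2}\|A\|_{2\to\infty}\le\sigma$ and $\|A\|_{2\to4}^2\le s$. Then for any $t>0$,
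$$
\IP\Big(\|\CK(T\xi)\|>2\sigma+C\sigma^{\frac45}s^{\frac15}(\log2N)^{\frac34}+t\Big)\le e^{-\frac{t^2}{2s^2}}
$$
with a universal constant $C$.
\end{proposition}

\begin{proof}
By \eqref{Lipschitz}, the norm $\|\CK(T\xi)\|$ is an $s$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration, it is enough to bound its expectation. Let $(u_i)$ be an orthonormal basis of $\CE$. For any contraction $T'$ of $L^2$ and any unit vector $u\in\CE$,
\begin{equation}\label{Variance}
\IE|\CK(T'\xi)u|^2=\sum_i\big\|(T')^*(Au\cdot Au_i)\big\|_2^2\le\int_M(Au)(x)^2|a_x|^2\drm x\le\sigma^2.
\end{equation}
View $\CK$ as an operator from $L^2$ to the matrices with the Hilbert--Schmidt norm. Then $\CK^*\CK$ has kernel $\langle a_x,a_y\rangle^2$. Let $\mu_j$ be its nonzero eigenvalues and $\phi_j$ associated orthonormal eigenfunctions, which are continuous. Given $\tau>0$, let $P$ be the orthogonal projection on the span of the $\phi_j$ with $\mu_j>\tau^2$, and split
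$$
\CK(T\xi)=X_1+X_2,\qquad X_1:=\CK\big((1-P)T\xi\big),\qquad X_2:=\CK(PT\xi).
$$
We have $v(X_1)=\|\CK(1-P)T\|\le\tau$, and $\sigma(X_1)\le\sigma$ by \eqref{Variance}. To estimate $X_2$, note that the random function $\zeta:=PT\xi$ satisfies
$$
\IE[\zeta(x)^2]\le\sum_{\mu_j>\tau^2}\phi_j(x)^2\le\tau^{-4}\sum_j\mu_j^2\phi_j(x)^2=\tau^{-4}\int_M\langle a_x,a_y\rangle^4\drm y=\tau^{-4}\|Aa_x\|_4^4\le\tau^{-4}s^2\|A\|_{2\to\infty}^4.
$$
Since $X_2u=A^*(\zeta Au)$, it follows that
$$
\sigma(X_2)^2\le\|A\|_{2\to2}^4\sup_{x\in M}\IE[\zeta(x)^2]\le\tau^{-4}s^2\sigma^4.
$$
We apply \eqref{Free} to $X_1$ and \eqref{NCK} to $X_2$, and get
$$
\IE\|\CK(T\xi)\|\le2\sigma+C(\tau\sigma)^{\frac12}(\log2N)^{\frac34}+C\tau^{-2}s\sigma^2(\log2N)^{\frac12}.
$$
The choice $\tau=\sigma^{3/5}s^{2/5}$ gives the result.
\end{proof}

\section{The Anderson Hamiltonian}

Section \ref{SecRenorm} specifies the counterterms and gives a form bound for the regularised potential at any energy. In Section \ref{SecLimit}, we use it at the energy $0$ to compare $H_\eps$ with its limit. In Section \ref{SecBounds}, we use it at the energy $\lambda_n$ to locate the $n$-th eigenvalue. The sphere is treated in Section \ref{SecSphere}.

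\subsection{Renormalisation and form bound}\label{SecRenorm}

The divergence to be removed is $-\int_{2\eps}^1p_t\,\drm t$. Several finite parts are in use, and the following definition allows us to treat them together.

\begin{definition*}
An admissible counterterm is a deterministic $C^1$ map $\eps\mapsto c_\eps$ from $(0,1]$ to $L^\infty(M)$ such that $r_\eps:=\eps\,(\partial_\eps c_\eps-2p_{2\eps})$ satisfies
$$
\|r_\eps\|_\infty\lesssim1\quad\text{and}\quad\|r_\eps\|_{\CH^{-2}}\lesssim\eps^{\frac14}.
$$
\end{definition*}

By Proposition \ref{PropAdmissible}, the constant $\frac1{4\pi}\log\eps$ and the function used in \cite{Mouzard} are both admissible. We fix an admissible counterterm. It satisfies $\|c_\eps\|_\infty\lesssim\ell$ for $\eps\le\frac12$. The operator $H_\eps:=L+\xi_\eps-c_\eps$ has a bounded potential, and its quadratic form is
$$
q_\eps(v):=\int_M|\nabla v|^2+(\xi_\eps-c_\eps)v^2,\qquad v\in\CH^1.
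$$
With $\sigma$ and $s$ as in \eqref{Parameters} and $C_0$ a large enough constant, we introduce
$$
\beta(E,\eta,\eps):=2\sigma+C_0\Big(\sigma^{\frac45}s^{\frac15}\ell^{\frac34}+\frac\ell\eta\Big).
$$

\begin{proposition}\label{PropForm}
Let $\eps$ be small enough, $0\le E\le\eps^{-1}$, $\eta\ge1$ and $t>0$. Then
$$
\IP\Big(\big\|B_{E,\eta}(\xi_\eps-c_\eps)B_{E,\eta}\big\|_{2\to2}>\beta(E,\eta,\eps)+t\Big)\le e^{-\frac{t^2}{2s^2}}+Ce^{-c/\eps}.
$$
\end{proposition}

\begin{proof}
Write $B=B_{E,\eta}$ and $\chi=\mathbf 1_{[0,\eps^{-4}]}(L)$. We have $\|Bc_\eps B\|\lesssim\ell/\eta$. By Lemma \ref{LemSup}, $\|\xi_\eps\|_\infty\le\eps^{-1}$ outside an event of probability at most $Ce^{-c/\eps}$. Moreover $\|B\|\le\eta^{-1/2}$ and $\|(1-\chi)B\|\lesssim\eps^2$, so that outside this event
$$
\|B\xi_\eps B-\chi B\xi_\eps B\chi\|\lesssim\eps\,\eta^{-\frac12}.
$$
This is $O(1/\eta)$ if $\eta\le\eps^{-2}$. If $\eta>\eps^{-2}$, we use instead $\|(1-\chi)B\|\lesssim\max(\eps^{-4},\eta)^{-1/2}$, which bounds the difference by a multiple of
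$$
\eps^{-1}\eta^{-\frac12}\max(\eps^{-4},\eta)^{-\frac12}=\eps\,\eta^{-1}w^{\frac12}\le\eta^{-1}w^{\frac14},\qquad w:=\min(\eps^{-4},\eta).
$$
In that case the $\gtrsim w$ eigenvalues $\lambda_j\le w$ satisfy $|\lambda_j-E|\le\eta$. Hence $\sigma\gtrsim\eta^{-1}w^{1/2}$ and $s\gtrsim\eta^{-1}$, and the difference is $O(\sigma^{4/5}s^{1/5})$. In both cases it is absorbed in $\beta$ for $C_0$ large.

Finally, $\chi B\xi_\eps B\chi$ is the matrix $\CK(T\xi)$ with $A=A_{E,\eta,\eps}$ and $T=e^{-\eps L}$, in dimension $N\lesssim\eps^{-4}$. We conclude with Proposition \ref{PropMatrix}.
\end{proof}

\subsection{Removing the regularisation}\label{SecLimit}

The convergence of $H_\eps$ is known for the usual counterterms, see \cite{Mouzard,BDM}. We need a rate which is polynomial in $\eps$ and $\lambda_n$ and holds with very high probability, so we give a direct proof. The first step compares two consecutive dyadic scales. The exponents are not optimised.

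\begin{lemma}\label{LemStep}
Let $\eps$ be small enough and $\Lambda:=\eps^{-1/40}$. Outside an event of probability at most $Ce^{-c\Lambda}$, we have $\|Y_\eps\|_\infty\le\Lambda^{-19}$ and, for all $v\in\CH^1$,
\begin{gather}
\tfrac12\big(\|\nabla v\|_2^2+\Lambda\|v\|_2^2\big)\le q_\eps(v)+\Lambda\|v\|_2^2\le\tfrac32\big(\|\nabla v\|_2^2+\Lambda\|v\|_2^2\big),\label{Coercive}\\
\big|q_{\eps/2}(e^{Y_\eps}v)-q_\eps(v)\big|\lesssim\Lambda^{-4}\|v\|_{\CH^1}^2.\label{Step}
\end{gather}
\end{lemma}

\begin{proof}
For $E=0$ and $\eta=\Lambda$, Lemma \ref{LemParameters} gives $\sigma^2\lesssim\ell/\Lambda$ and $s^2\lesssim1/\Lambda$, hence $\beta\le\frac14$ for small $\eps$. Proposition \ref{PropForm} with $t=\frac14$ yields \eqref{Coercive}, since $\max(L,\Lambda)\le L+\Lambda$.

\smallskip

Write $Y=Y_\eps$ and note that $\eps^{1/2}=\Lambda^{-20}$. By Lemma \ref{LemSup} with $r=\Lambda$, we may assume that
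\begin{equation}\label{Event1}
\|Y\|_\infty\le\Lambda^{-19},\qquad\|\nabla Y\|_\infty\le\Lambda,\qquad\|\xi_\eps\|_\infty\le\Lambda^{21}.
\end{equation}
Consider the field $F:=Y(\xi_\eps+\xi_{\eps/2})=(A_1\xi)(A_2\xi)$, where $A_1=-\int_{\eps/2}^\eps e^{-tL}\drm t$ and $A_2=e^{-\eps L}+e^{-\eps L/2}$. The variable $\langle F,e_j\rangle$ is the Gaussian quadratic form associated with the operator $A_1e_jA_2$, where $e_j$ acts by multiplication. Its variance is at most
$$
2\|A_1e_jA_2\|_{\textup{HS}}^2\le2\|A_1\|_{2\to2}^2\|A_2\|_{2\to\infty}^2\|e_j\|_2^2\lesssim\eps.
$$
Since $\sum_j(1+\lambda_j)^{-2}<\infty$, we get $\IE\|F-\IE F\|_{\CH^{-2}}^2\lesssim\eps$. By hypercontractivity in the second Wiener chaos, the $L^p(\IP)$ norm of $\|F-\IE F\|_{\CH^{-2}}$ is $O(p\,\eps^{1/2})$ for $p\ge2$. Outside an event of probability at most $Ce^{-c\Lambda}$, we thus have
\begin{equation}\label{Event2}
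\|F-\IE F\|_{\CH^{-2}}\le\Lambda\eps^{\frac12}=\Lambda^{-19}.
\end{equation}

The rest of the proof is deterministic. An integration by parts gives
$$
\int_M|\nabla(e^Yv)|^2=\int_Me^{2Y}\Big(|\nabla v|^2-\big(\Delta Y+|\nabla Y|^2\big)v^2\Big).
$$
Using $\Delta Y=\xi_{\eps/2}-\xi_\eps$, we obtain
$$
q_{\eps/2}(e^Yv)-q_\eps(v)=\int_M(e^{2Y}-1)|\nabla v|^2+\int_M(Z+Z')v^2
$$
with
$$
Z:=2Y\xi_\eps-|\nabla Y|^2+c_\eps-c_{\eps/2},\qquad Z':=(e^{2Y}-1-2Y)\xi_\eps-(e^{2Y}-1)\big(c_{\eps/2}+|\nabla Y|^2\big).
$$
By \eqref{Event1}, we have $\|e^{2Y}-1\|_\infty\lesssim\Lambda^{-19}$, $\|Z'\|_\infty\lesssim\Lambda^{-17}$ and $\|Z\|_\infty\lesssim\Lambda^2$. It remains to see that $Z$ is small in a weak norm. We have $-|\nabla Y|^2=\frac12L(Y^2)+Y\Delta Y$ with $Y^2\in\CH^2$, and
$$
\IE F=-\int_{\eps/2}^\eps(p_{t+\eps}+p_{t+\eps/2})\,\drm t=-\int_{\eps/2}^\eps2p_{2t}\,\drm t.
$$
Therefore
$$
Z=(F-\IE F)+\frac12L(Y^2)+\int_{\eps/2}^\eps r_t\,\frac{\drm t}t.
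$$
By \eqref{Event2}, \eqref{Event1} and admissibility, these three terms have $\CH^{-2}$ norms $O(\Lambda^{-19})$, $O(\Lambda^{-38})$ and $O(\Lambda^{-10})$. Then \eqref{Interp} gives $|\int Zv^2|\lesssim\Lambda\cdot\Lambda^{-5}\|v\|_{\CH^1}^2$, which proves \eqref{Step}.
\end{proof}

Summing over the scales gives both the operator and the rate. We call dyadic a number of the form $2^{-k}$ with $k\ge1$ an integer.

\begin{proposition}\label{PropLimit}
Almost surely, $H_\eps$ converges in the norm resolvent sense, as $\eps$ goes to $0$ along dyadic numbers, to a self-adjoint operator $H$ which is bounded below and has compact resolvent. For $\eps$ dyadic and small enough, we have with probability at least $1-C\exp(-c\eps^{-1/40})$
$$
|\lambda_n(H)-\lambda_n(H_\eps)|\le C\eps^{\frac3{40}}(1+\lambda_n)\quad\text{for all }n\ge1.
$$
\end{proposition}

\begin{proof}
Assume the conclusion of Lemma \ref{LemStep} at the scale $\eps$, and set $U:=e^{Y_\eps}=1+O(\Lambda^{-19})$. The ratio of the quadratic forms of $U(H_{\eps/2}+\Lambda)U$ and $H_\eps+\Lambda$ is $1+O(\Lambda^{-4})$. Since $U$ is an automorphism of $\CH^1$, the min-max principle and \eqref{Coercive} give
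\begin{equation}\label{StepEV}
|\lambda_n(H_{\eps/2})-\lambda_n(H_\eps)|\lesssim\Lambda^{-4}\big(\lambda_n(H_\eps)+\Lambda\big)\lesssim\Lambda^{-4}(\lambda_n+\Lambda)\le\Lambda^{-3}(1+\lambda_n).
\end{equation}
Inversion reverses the order of positive operators and $H_\eps+\Lambda\ge\Lambda/2$, so the difference $D:=(H_{\eps/2}+\Lambda)^{-1}-(H_\eps+\Lambda)^{-1}$ has norm $O(\Lambda^{-5})$. For real $y$ with $|y|\ge1$, the identity
$$
(H_{\eps/2}+iy)^{-1}-(H_\eps+iy)^{-1}=\frac{H_{\eps/2}+\Lambda}{H_{\eps/2}+iy}\ D\ \frac{H_\eps+\Lambda}{H_\eps+iy}
$$
shows that the left-hand side has norm $O(\Lambda^{-3})$, uniformly in $y$.

\smallskip

By the Borel--Cantelli lemma, this holds almost surely at all small dyadic scales. Hence $(H_\eps+iy)^{-1}$ converges in norm to a compact operator $R(y)$, with an error $O(\Lambda^{-3})$. The $R(y)$ satisfy the resolvent identity, so they have a common range. For $f\in\CH^1$ and $y=\Lambda^2$, the spectral theorem and \eqref{Coercive} give
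$$
\|iy(H_\eps+iy)^{-1}f-f\|_2^2\le y^{-1}\big\||H_\eps|^{\frac12}f\big\|_2^2\le y^{-1}\big(q_\eps(f)+2\Lambda\|f\|_2^2\big)\lesssim\Lambda^{-1}\|f\|_{\CH^1}^2.
$$
Thus $i\Lambda^2R(\Lambda^2)f$ tends to $f$, and the common range is dense. By the Trotter--Kato theorem \cite[Theorem VIII.22]{RS}, there is a self-adjoint operator $H$ with $R(y)=(H+iy)^{-1}$. The $H_\eps$ are uniformly bounded below by \eqref{StepEV}, hence $H$ is bounded below and $\lambda_n(H_\eps)$ converges to $\lambda_n(H)$. The last assertion follows by summing \eqref{StepEV}, and the probabilities of the exceptional events, over the scales $2^{-j}\eps$ with $j\ge0$.
\end{proof}

For the counterterm of \cite{Mouzard}, uniqueness of the limit shows that $H$ is the operator constructed there.

\subsection{Eigenvalue bounds and Weyl law}\label{SecBounds}

Given $E\ge0$ and $\eta\ge1$ with $E+\eta$ large, let $\eps(E,\eta)$ be the largest dyadic number not exceeding $(E+\eta)^{-40}$. For this choice, $\ell\lesssim\log(E+\eta)$. Our upper bounds all come from the following criterion.

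\begin{proposition}\label{PropCriterion}
Let $E=\lambda_n$ and $\eta\ge1$ with $E+\eta\ge C$, and let $\eps=\eps(E,\eta)$. If $\beta(E,\eta,\eps)\le1-t$ for some $t>0$, then
$$
\IP\big(|\lambda_n(H)-\lambda_n|>\eta+1\big)\le e^{-\frac{t^2}{2s^2}}+Ce^{-c(E+\eta)}.
$$
\end{proposition}

\begin{proof}
By Propositions \ref{PropForm} and \ref{PropLimit}, outside an event of the stated probability we have $|\lambda_n(H)-\lambda_n(H_\eps)|\le1$ and $\|B_{E,\eta}(\xi_\eps-c_\eps)B_{E,\eta}\|\le1$. The second bound means that, as forms on $\CH^1$,
$$
f_-(L)\le H_\eps\le f_+(L)\quad\text{where}\quad f_\pm(\lambda):=\lambda\pm\max(|\lambda-E|,\eta).
$$
Both functions $f_\pm$ are nondecreasing and $f_\pm(\lambda_n)=\lambda_n\pm\eta$. Hence $q_\eps(v)\le(\lambda_n+\eta)\|v\|_2^2$ on the span of $e_1,\ldots,e_n$, and $q_\eps(v)\ge(\lambda_n-\eta)\|v\|_2^2$ for $v\in\CH^1$ orthogonal to $e_1,\ldots,e_{n-1}$. The min-max principle gives $|\lambda_n(H_\eps)-\lambda_n|\le\eta$.
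\end{proof}

Since $\sigma^2\lesssim\eta^{-2}\sqrt E+\eta^{-1}\ell$, the criterion applies once $\eta$ is a large multiple of $n^{1/4}$.

\begin{theorem}\label{ThmTail}
There are constants $C,c>0$ such that for all $n\ge1$ and $\eta\ge Cn^{\frac14}$,
$$
\IP\big(|\lambda_n(H)-\lambda_n|>\eta\big)\le C\exp\Big(-c\min\big(\eta,n^{-\frac13}\eta^2\big)\Big).
$$
Moreover, $m(\xi):=\sup_{n\ge1}n^{-\frac14}|\lambda_n(H)-\lambda_n|$ satisfies $\IE[e^{hm(\xi)}]<\infty$ for some $h>0$.
\end{theorem}

\begin{proof}
Let $E=\lambda_n$ and $\eta\ge Kn^{1/4}$ with $K\ge2$, so that $E\lesssim K^{-4}\eta^4$. Lemma \ref{LemParameters} gives, with constants independent of $K$,
$$
\ell\lesssim\log\eta,\qquad\sigma^2\lesssim K^{-2}+\frac{\log\eta}\eta,\qquad s\lesssim\eta^{-\frac12}+\frac{n^{\frac16}}{\eta}\lesssim\eta^{-\frac13}.
$$
As $\eta\ge K$, we have $\beta\le\frac12$ for $K$ large enough. Proposition \ref{PropCriterion} with $t=\frac12$ gives the first claim after a change of constants, because $s^{-2}\gtrsim\min(\eta,n^{-1/3}\eta^2)$ and $\eta+1\le2\eta$. For large $r$, we deduce
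$$
\IP\big(m(\xi)>r\big)\le C\sum_{n\ge1}e^{-crn^{1/6}}\lesssim e^{-cr},
$$
which proves the second claim.
\end{proof}

As $n$ goes to infinity with $\eta$ of order $n^{1/4}$, only the term $2\sigma$ survives in $\beta$. This identifies the constant.

\begin{theorem}\label{ThmLimsup}
Almost surely,
$$
\limsup_{n\to\infty}\ \lambda_n^{-\frac14}\,|\lambda_n(H)-\lambda_n|\le2\sqrt{\Theta(M)}.
$$
\end{theorem}

\begin{proof}
Fix $b>2\sqrt{\Theta(M)}$ and choose $\tau>0$ such that $\limsup_{E\to\infty}E^{-1/2}\rho(E,\tau\sqrt E)<b^2/4$. The constants in this proof may depend on $b$ and $\tau$. For $E=\lambda_n$ large and $\eta=bE^{1/4}$, Lemma \ref{LemParameters} with $w=\tau\sqrt E$ gives
$$
\sigma^2\le\frac{\rho(E,\tau\sqrt E)}{b^2\sqrt E}+O\big(E^{-\frac14}\log E\big),\qquad s\lesssim E^{-\frac1{12}}.
$$
Hence $\limsup_n\beta=\limsup_n2\sigma<1$, and Proposition \ref{PropCriterion} applies for all large $n$ with a fixed $t>0$. It yields
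$$
\IP\big(|\lambda_n(H)-\lambda_n|>b\lambda_n^{\frac14}+1\big)\lesssim e^{-cn^{1/6}}.
$$
We conclude with the Borel--Cantelli lemma, letting $b$ decrease to $2\sqrt{\Theta(M)}$ along a sequence.
\end{proof}

Better information on the spectral function of $L$ gives a smaller displacement.

\begin{corollary}\label{CorExamples}
\begin{enumerate}
\item[(i)] Assume that $M$ is closed and that, at every point, the initial directions of geodesic loops form a set of measure zero. Then $\lambda_n(H)-\lambda_n=o(n^{1/4})$ almost surely.
\item[(ii)] If $M=\IR^2/2\pi\IZ^2$, then almost surely $\lambda_n(H)-\lambda_n=O(n^\kappa)$ for every $\kappa>0$.
\end{enumerate}
\end{corollary}

The assumption of (i) holds for generic metrics \cite{SZ}. It also holds in nonpositive curvature, where there are countably many loops through each point.

\begin{proof}
Under the assumption of (i), Sogge and Zelditch \cite[Theorem 1.2]{SZ} proved that $\sum_{\lambda_j\le E}e_j(x)^2=\frac E{4\pi}+o(\sqrt E)$ uniformly in $x$. Thus $\Theta(M)=0$.

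On the square torus, the eigenvalues are integers $m$. The sum $\sum_{\lambda_j=m}e_j(x)^2$ is $(2\pi)^{-2}$ times the number of representations of $m$ as a sum of two squares, which is $O_\gamma((1+m)^\gamma)$ for any $\gamma>0$. So \eqref{Parameters} gives $\sigma^2\lesssim_\gamma\eta^{-1}\eps^{-4\gamma}\ell$. Take $E=\lambda_n$, $\eta=E^\kappa$ with $\kappa\in(0,1)$, and $\eps=\eps(E,\eta)$. For $\gamma$ small enough we get $s^2\le\sigma^2\lesssim_\kappa E^{-\kappa/2}$, so $\beta$ tends to $0$. Proposition \ref{PropCriterion} and the Borel--Cantelli lemma give (ii).
\end{proof}

We turn to the counting function. Set
$$
\mathsf W(\lambda):=\frac{\Vol(M)}{4\pi}\lambda-\frac{\textup{Length}(\partial M)}{4\pi}\sqrt\lambda.
$$
The difference $N_L-\mathsf W$ is always $O(\sqrt\lambda)$, see \cite{Hormander} for closed surfaces and \cite{Seeley} or \cite[Section 17.5]{HormanderBook} in the presence of a boundary. It is $o(\sqrt\lambda)$ if the periodic trajectories of the geodesic or billiard flow have Liouville measure zero, by the theorems of Duistermaat and Guillemin \cite{DG} and Ivrii \cite{Ivrii}. Bérard \cite{Berard} proved that it is $O(\sqrt\lambda/\log\lambda)$ on closed surfaces of nonpositive curvature. Each of these results passes to $H$.

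\begin{corollary}\label{CorWeyl}
Let $b>2\sqrt{\Theta(M)}$. Almost surely, for all large enough $\lambda$,
\begin{equation}\label{Sandwich}
N_L\big(\lambda-b\lambda^{\frac14}\big)\le N_H(\lambda)\le N_L\big(\lambda+b\lambda^{\frac14}\big).
\end{equation}
Consequently, the difference $N_H(\lambda)-\mathsf W(\lambda)$ is almost surely
\begin{enumerate}
\item[(i)] $O(\sqrt\lambda)$ on every surface;
\item[(ii)] $o(\sqrt\lambda)$ if the periodic trajectories have measure zero;
\item[(iii)] $O(\sqrt\lambda/\log\lambda)$ if $M$ is closed with nonpositive curvature;
\item[(iv)] $O(\lambda^\theta)$, for a given $\theta\ge\frac14$, if and only if $N_L(\lambda)-\mathsf W(\lambda)=O(\lambda^\theta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $2\sqrt{\Theta(M)}<b'<b$. By Theorem \ref{ThmLimsup}, $|\lambda_n(H)-\lambda_n|\le b'\lambda_n^{1/4}$ except for finitely many indices, and these are counted by all three terms of \eqref{Sandwich} when $\lambda$ is large. For the other indices, $\lambda_n\le\lambda-b\lambda^{1/4}$ implies $\lambda_n(H)\le\lambda$. In turn, $\lambda_n(H)\le\lambda$ implies $\lambda_n\le(1+o(1))\lambda$, and then $\lambda_n\le\lambda+b'\lambda_n^{1/4}\le\lambda+b\lambda^{1/4}$. This proves \eqref{Sandwich}. It also follows that $N_H(\lambda-2b\lambda^{1/4})\le N_L(\lambda)\le N_H(\lambda+2b\lambda^{1/4})$ for large $\lambda$. The four assertions are then consequences of $\mathsf W(\lambda+O(\lambda^{1/4}))=\mathsf W(\lambda)+O(\lambda^{1/4})$.
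\end{proof}

On the square torus, (iv) shows that the remainder $O(\lambda^{1/4+\kappa})$ for $H$, for all $\kappa>0$, is equivalent to the conjectured bound in the Gauss circle problem.

\subsection{Semicircle law on the sphere}\label{SecSphere}

Let $M$ be the unit sphere. The eigenvalue $E_k:=k(k+1)$ occupies the indices $k^2<n\le(k+1)^2$. Let $\CE_k$ be its eigenspace. We use the notation of Section \ref{SecMatrix} with $A$ the inclusion of $\CE_k$ in $C(M)$, and write $\CK_k$ for the corresponding compression. By rotation invariance,
$$
|a_x|^2=\sum_{\lambda_j=E_k}e_j(x)^2=\frac{2k+1}{4\pi}=:\sigma_k^2
$$
for all $x$. In particular, $\Theta(M)=\frac1{2\pi}$. We first show that first order perturbation theory describes the clusters up to a logarithmic error.

\begin{proposition}\label{PropCluster}
Let $\mu_{k,1}\le\ldots\le\mu_{k,2k+1}$ be the eigenvalues of $\CK_k(\xi)$. Almost surely, for all large $k$,
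$$
\max_{1\le j\le2k+1}\big|\lambda_{k^2+j}(H)-E_k-\mu_{k,j}\big|\le5(\log k)^4.
$$
\end{proposition}

\begin{proof}
Take $E=E_k$, $\eta=k$ and $\eps=\eps(E,\eta)$, and set $V:=\xi_\eps-c_\eps$. Lemma \ref{LemParameters} gives $\sigma^2\lesssim k^{-1}\log k$ and $s^2\lesssim k^{-1}$. We apply Proposition \ref{PropForm} with $t=k^{-1/2}\log k$, Proposition \ref{PropLimit} and the Borel--Cantelli lemma. Almost surely, for large $k$, we get $|\lambda_n(H)-\lambda_n(H_\eps)|\le1$ for $n\le(k+1)^2$ and
$$
\|B_{E,\eta}VB_{E,\eta}\|\le\theta:=k^{-\frac12}(\log k)^2.
$$
The other eigenvalues of $L$ are at distance at least $2k$ from $E$, so $B_{E,\eta}^{-2}$ equals $k$ on $\CE_k$ and $|L-E|$ on $\CE_k^\perp$. Write $u=u_0+u_1\in\CH^1$ along this decomposition and $[u_1]:=\||L-E|^{1/2}u_1\|_2$. For large $k$,
$$
\big|\langle Vu,u\rangle-\langle Vu_0,u_0\rangle\big|\le2\theta\sqrt k\,\|u_0\|_2[u_1]+\theta[u_1]^2\le4(\log k)^4\|u_0\|_2^2+\tfrac12[u_1]^2.
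$$
Hence $D_-\le H_\eps-E\le D_+$ with
$$
D_\pm:=\big(\CK_k(V)\pm4(\log k)^4\big)\oplus\big(L-E\pm\tfrac12|L-E|\big)\big|_{\CE_k^\perp}.
$$
The second block has exactly $k^2$ eigenvalues in $(-\infty,-k]$ and all the others in $[k,\infty)$. The first block has norm at most $\theta k+4(\log k)^4<k$. Its eigenvalues are therefore those of $D_\pm$ with indices $k^2<n\le(k+1)^2$. By the min-max principle, $\lambda_{k^2+j}(H_\eps)-E$ is within $4(\log k)^4$ of the $j$-th eigenvalue of $\CK_k(V)$.

\smallskip

It remains to replace $V$ by $\xi$. We have $\|\CK_k(c_\eps)\|\lesssim\log k$. A product of two elements of $\CE_k$ is a sum of spherical harmonics of degree at most $2k$, hence
$$
\CK_k(\xi)-\CK_k(\xi_\eps)=\CK_k(\zeta)\quad\text{with}\quad\zeta:=(1-e^{-\eps L})\mathbf 1_{[0,E_{2k}]}(L)\xi.
$$
Since $\IE\|\zeta\|_2^2\lesssim\eps^2k^6$, the bounds \eqref{Lipschitz} and \eqref{Cluster} give $\IE\|\CK_k(\zeta)\|^2\lesssim\eps^2k^7$. This is summable in $k$, so $\|\CK_k(\zeta)\|$ tends to $0$ almost surely.
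\end{proof}

The entries of $\CK_k(\xi)$ are not independent, but its limiting spectrum can be found by Gaussian integration by parts in the resolvent, as in Pastur's approach \cite{Pastur}. The equation closes because the $L^4$ bound makes the entries of the resolvent concentrate, a mechanism used on the lattice in \cite{BDH2}.

\begin{theorem}\label{ThmSphere}
Almost surely, as $k$ goes to infinity,
$$
\frac1{2k+1}\sum_{k^2<n\le(k+1)^2}\delta_{(\lambda_n(H)-E_k)/\sigma_k}\ \longrightarrow\ \frac1{2\pi}\sqrt{4-x^2}\ \mathbf 1_{|x|\le2}\,\drm x
$$
weakly, and the smallest and largest atoms converge to $-2$ and $2$. In particular,
$$
\limsup_{n\to\infty}\frac{\lambda_n(H)-\lambda_n}{\lambda_n^{1/4}}=-\liminf_{n\to\infty}\frac{\lambda_n(H)-\lambda_n}{\lambda_n^{1/4}}=\sqrt{\frac2\pi},
$$
and $N_H(\lambda)-\mathsf W(\lambda)$ is not $o(\sqrt\lambda)$.
\end{theorem}

\begin{proof}
By Proposition \ref{PropCluster}, it suffices to prove the weak convergence for the eigenvalues of
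$$
X:=\sigma_k^{-1}\CK_k(\xi)=\sum_j\gamma_jX_j,\qquad X_j:=\sigma_k^{-1}\CK_k(e_j),
$$
where the sum is finite. Fix $z$ with $\textup{Im}\,z>0$ and let the constants depend on $z$. Set
$$
G:=(X-z)^{-1},\qquad g:=\frac{\Tr\,G}{2k+1},\qquad g_x:=\sigma_k^{-2}\langle a_x,Ga_x\rangle.
$$
Since $\int a_x\otimes a_x\,\drm x$ is the identity of $\CE_k$, the average of $g_x$ over the sphere is $g$. The law of $\xi$ is invariant under rotations, so the law of $g_x$ does not depend on $x$, and $\IE g_x=\IE g$. Gaussian integration by parts and Parseval's identity give
$$
\IE\,\Tr(XG)=-\sum_j\IE\,\Tr(X_jGX_jG)=-\sigma_k^{-2}\,\IE\int_M\langle a_x,Ga_x\rangle^2\drm x=-(2k+1)\,\IE[g_x^2].
$$
As $XG=1+zG$, this reads $1+z\,\IE g+\IE[g_x^2]=0$.

\smallskip

By \eqref{Lipschitz} and \eqref{Cluster}, the matrix $X$ is a Lipschitz function of $(\gamma_j)$ for the operator norm, with constant $O(k^{1/3}/\sigma_k)=O(k^{-1/6})$. The same holds for $g$ and $g_x$ by the resolvent identity. The Gaussian Poincaré inequality yields $\IE[g_x^2]=(\IE g)^2+O(k^{-1/3})$, hence
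$$
(\IE g)^2+z\,\IE g+1=O(k^{-\frac13}).
$$
The sequence $\IE g$ is bounded and has positive imaginary part. It thus converges to the only root of $m^2+zm+1=0$ in the closed upper half-plane, which is the Stieltjes transform of the semicircle law. Gaussian concentration gives $\IP(|g-\IE g|>\delta)\le4\exp(-c\delta^2k^{1/3})$ for $\delta>0$, so $g$ has the same limit almost surely. Using a countable dense set of values of $z$, we obtain the weak convergence.

\smallskip

We have $\sigma_kE_k^{-1/4}\to(2\pi)^{-1/2}=\sqrt{\Theta(M)}$. Theorem \ref{ThmLimsup} then shows that all the atoms lie in $[-2-o(1),2+o(1)]$, and the weak convergence forces the extreme ones to tend to $\pm2$. This gives the upper and lower limits. Finally, $N_H$ is constant between two consecutive clusters, on an interval of length $(2+o(1))k$, while $\mathsf W(\lambda)=\lambda$. This proves the last assertion.
\end{proof}

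\begin{remark}
On the sphere, $\lambda_n(H)-\lambda_n$ is thus almost surely unbounded from below. The inequality $\lambda_n(H)\ge\lambda_n-m_\delta$ stated in \cite{Mouzard} must therefore be read as in \eqref{Old}. In the notation of that paper, the last step of the proof of Proposition 2.12 multiplies $\lambda_n$ by the inverse of $1-\frac m\alpha s^{\alpha/4}x(1+x)$, whereas the bound on $\Gamma$ provides the square of this quantity. With this change the argument gives \eqref{Old}, and the Weyl law of \cite{Mouzard} is unaffected.
\end{remark}

\appendix

\section{Admissible counterterms}\label{Appendix}

We recall what is needed of the product decomposition of \cite[Sections 1.2 and 1.3]{Mouzard}. For $t\in(0,1]$, a standard operator of order $|I|+j$ and its companion are
$$
S_t=t^{\frac{|I|}2}V_I\,\varphi(tL),\qquad S_t^\bullet=\varphi(tL)\,t^{\frac{|I|}2}V_I,\qquad\varphi(\lambda)=\lambda^{\frac j2}p(\lambda)e^{-\lambda},
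$$
where $V_I$ is a product of $|I|$ smooth vector fields, $j\ge0$ is an integer and $p$ is a polynomial. The operators $\varphi(tL)$ are bounded on $L^\infty$ uniformly in $t$. The resonant term $\PI$ satisfies
$$
fg=\PP_fg+\PP_gf+\PI(f,g)+P_1(P_1f\cdot P_1g),
$$
where $P_1$ is a standard operator of order $0$ at time $1$, and $\PP_fg$ is a finite linear combination of terms
$$
\int_0^1S_t^{1\bullet}\big(S_t^2f\cdot S_t^3g\big)\frac{\drm t}t
$$
with $S^1$ and $S^3$ of order at least $1$. The counterterm of \cite{Mouzard} is $\IE[\PI(X_\eps,\xi_\eps)]$ with $X_\eps:=-\int_0^1e^{-tL}\xi_\eps\,\drm t$.

\begin{proposition}\label{PropAdmissible}
The counterterms $c_\eps=\frac1{4\pi}\log\eps$ and $c_\eps=\IE[\PI(X_\eps,\xi_\eps)]$ are admissible.
\end{proposition}

\begin{proof}
In the first case, $r_\eps=\frac1{4\pi}-2\eps p_{2\eps}$. We use the classical estimate
$$
|4\pi t\,p_t(x)-1|\lesssim t+e^{-c\,d(x,\partial M)^2/t}.
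$$
On a closed surface it is the small time expansion of the heat kernel, and the last term is absent. The general case follows by embedding $M$ in a closed surface and comparing the two kernels with the maximum principle. It gives $\|r_\eps\|_\infty\lesssim1$ and $\|r_\eps\|_2\lesssim\eps^{1/4}$.

\smallskip

In the second case, $\IE[X_\eps\xi_\eps]=-\int_{2\eps}^{1+2\eps}p_t\,\drm t$ has derivative $2p_{2\eps}+O(1)$ in $L^\infty$. The expectation of $P_1(P_1X_\eps\cdot P_1\xi_\eps)$ has derivative $O(1)$ by \eqref{Smoothing}. The expectations of the two paraproducts are linear combinations of terms
$$
J_\eps:=\int_0^1S_t^{1\bullet}h_{t,\eps}\frac{\drm t}t,\qquad h_{t,\eps}:=\IE\big[S_t^2X_\eps\cdot S_t^3\xi_\eps\big]=\IE\big[S_t^2\xi_\eps\cdot S_t^3X_\eps\big].
$$
Expanding in the eigenbasis, we find
$$
\partial_\eps h_{t,\eps}=2\sum_n(1-e^{-\lambda_n})\,\big(S_t^2e^{-\eps L}e_n\big)\big(S_t^3e^{-\eps L}e_n\big).
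$$
By \eqref{Smoothing}, a standard operator of order $a$ satisfies $\|S_te^{-\eps L}\|_{2\to\infty}\lesssim t^{a/2}(t+\eps)^{-(a+1)/2}$. Since $S^3$ has order at least $1$, the Leibniz rule and the Cauchy--Schwarz inequality give, for any fixed $I$,
$$
\big\|t^{\frac{|I|}2}V_I\,\partial_\eps h_{t,\eps}\big\|_\infty\lesssim t^{\frac12}(t+\eps)^{-\frac32}.
$$
The same bound follows for $\|S_t^{1\bullet}\partial_\eps h_{t,\eps}\|_\infty$. In $\CH^{-1}$ we gain a factor $\sqrt t$, because $S^1$ has order at least $1$. Indeed, if it contains a vector field, we use that vector fields are bounded from $L^2$ to $\CH^{-1}$ and that $\varphi(tL)$ is uniformly bounded on $\CH^{-1}$. Otherwise $j\ge1$, and $\varphi(tL)$ has norm $O(\sqrt t)$ from $L^2$ to $\CH^{-1}$. Therefore
$$
\|\eps\,\partial_\eps J_\eps\|_\infty\lesssim\eps\int_0^1\frac{t^{\frac12}}{(t+\eps)^{\frac32}}\frac{\drm t}t\lesssim1,\qquad\|\eps\,\partial_\eps J_\eps\|_{\CH^{-1}}\lesssim\eps\int_0^1\frac{\drm t}{(t+\eps)^{\frac32}}\lesssim\eps^{\frac12},
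$$
and both conditions on $r_\eps$ hold.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AC} R. Allez and K. Chouk, The continuous Anderson Hamiltonian in dimension two, arXiv:1511.02718.

\bibitem{BDM} I. Bailleul, N. V. Dang and A. Mouzard, Analysis of the Anderson operator, arXiv:2201.04705.

\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Matrix concentration inequalities and free probability, \textit{Invent. Math.} 234 (2023). Numbering as in arXiv:2108.06312.

\bibitem{Berard} P. Bérard, On the wave equation on a compact Riemannian manifold without conjugate points, \textit{Math. Z.} 155 (1977).

\bibitem{BDH1} A. Black, R. Drogin and F. Hernández, Tail bounds for the Dyson series of random Schrödinger equations, arXiv:2502.02566.

\bibitem{BDH2} A. Black, R. Drogin and F. Hernández, Self-consistent equations and quantum diffusion for the Anderson model, arXiv:2506.06468.

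\bibitem{Bourgain} J. Bourgain, On random Schrödinger operators on $\IZ^2$, \textit{Discrete Contin. Dyn. Syst.} 8 (2002).

\bibitem{CMS} J.-C. Cuenin, K. Merz and E. Stefanescu, Random Schrödinger operators on manifolds and abstract bounds for multiplier-type operators, arXiv:2606.19075.

\bibitem{DGL} Y. Djellouli and P. Y. Gaudreau Lamarre, Optimal covariance estimates for Schrödinger semigroups with white noise in $d=1,2$, arXiv:2607.17393.

\bibitem{DJY} Y. Dong, W. Jian and X. Yuan, High-energy asymptotics for finite-interval Schrödinger operators with Gaussian white-noise potential, arXiv:2606.22426.

\bibitem{DG} J. J. Duistermaat and V. Guillemin, The spectrum of positive elliptic operators and periodic bicharacteristics, \textit{Invent. Math.} 29 (1975).

\bibitem{FS} R. L. Frank and J. Sabin, Sharp Weyl laws with singular potentials, \textit{Pure Appl. Anal.} 5 (2023).

\bibitem{GLP} P. Y. Gaudreau Lamarre and Y. Pan, On the spectral geometry and small time mass of Anderson models on planar domains, arXiv:2507.06186.

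\bibitem{GUZ} M. Gubinelli, B. Ugurcan and I. Zachhuber, Semilinear evolution equations for the Anderson Hamiltonian in two and three dimensions, \textit{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020).

\bibitem{HL} M. Hairer and C. Labbé, A simple construction of the continuum parabolic Anderson model on $\IR^2$, \textit{Electron. Commun. Probab.} 20 (2015).

\bibitem{Hormander} L. Hörmander, The spectral function of an elliptic operator, \textit{Acta Math.} 121 (1968).

\bibitem{HormanderBook} L. Hörmander, \textit{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{HS} X. Huang and C. D. Sogge, Weyl formulae for Schrödinger operators with critically singular potentials, \textit{Comm. Partial Differential Equations} 46 (2021).

\bibitem{Ivrii} V. Ivrii, Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary, \textit{Funct. Anal. Appl.} 14 (1980).

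\bibitem{Labbe} C. Labbé, The continuous Anderson Hamiltonian in $d\le3$, \textit{J. Funct. Anal.} 277 (2019).

\bibitem{MvZ} T. Matsuda and W. van Zuijlen, Anderson Hamiltonians with singular potentials, arXiv:2211.01199.

\bibitem{Mouzard} A. Mouzard, Weyl law for the Anderson Hamiltonian on a two-dimensional manifold, \textit{Ann. Inst. Henri Poincaré Probab. Stat.} 58 (2022). Statements and numbering as in arXiv:2009.03549.

\bibitem{MO} A. Mouzard and E. M. Ouhabaz, A simple construction of the Anderson operator via its quadratic form in dimensions two and three, preprint (2023).

\bibitem{Pastur} L. Pastur, A simple approach to the global regime of random matrix theory, in \textit{Mathematical results in statistical mechanics}, World Scientific, 1999.

\bibitem{RS} M. Reed and B. Simon, \textit{Methods of modern mathematical physics I}, Academic Press, 1980.

\bibitem{Seeley} R. Seeley, An estimate near the boundary for the spectral function of the Laplace operator, \textit{Amer. J. Math.} 102 (1980).

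\bibitem{SS} H. F. Smith and C. D. Sogge, On the $L^p$ norm of spectral clusters for compact manifolds with boundary, \textit{Acta Math.} 198 (2007).

\bibitem{Sogge} C. D. Sogge, Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds, \textit{J. Funct. Anal.} 77 (1988).

\bibitem{SZ} C. D. Sogge and S. Zelditch, Riemannian manifolds with maximal eigenfunction growth, \textit{Duke Math. J.} 114 (2002).

\bibitem{Weinstein} A. Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, \textit{Duke Math. J.} 44 (1977).

\end{thebibliography}

\end{document}
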